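\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Norms of quantum Gaussian channels by reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Frank--Lieb formula for the $\mathcal S^p\to\mathcal S^p$ norm of a gauge-covariant Gaussian multi-mode channel. The upper bound is a Schur test, and the lower bound is the upper bound applied to a second channel which reverses the first one on a thermal state.
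\end{abstract}

\maketitle

\section{Introduction}

Loss, gain and noise in an optical signal are described by Gaussian quantum channels. A basic problem about these channels is to find their norms as maps between Schatten spaces $\mathcal S^p$ and $\mathcal S^q$. By analogy with Lieb's theorem on Gaussian kernels \cite{Li} one expects that Gaussian inputs suffice for this purpose, and that the norms are multiplicative under tensor products. An account of these conjectures can be found in \cite{DTGA}.

For $p=q$ and gauge-covariant channels both conjectures were proved by Frank and Lieb \cite{FL}. They showed that the norm equals $(\det K^*K)^{-1+1/p}$, where $K$ is the matrix by which the channel rescales phase space. Their upper bound combines complex interpolation, as in \cite{Be}, with the Russo--Dye theorem. For the lower bound they diagonalize the image of a thermal state, compute its Schatten norm and follow its eigenvalues as the temperature tends to infinity. Holevo \cite{Ho4} removed the assumption of gauge covariance. He keeps the interpolation bound and obtains the lower bound from a formula for the trace of a power of a general Gaussian state. Interpolation is also the tool for the analogous bound in the recent paper \cite[Lemma 2.1]{QX}.

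Our \emph{main contribution} is a proof of the Frank--Lieb theorem (Theorem \ref{main}) which needs no interpolation, no Russo--Dye theorem and no diagonalization of output states. In fact, it does not compute the Schatten norm of any state. The key observation is that \emph{the upper bound implies its own sharpness}. Given a channel $\Phi$ and a thermal state $\omega$, we write down a Gaussian channel $\Psi$ with $\Psi(\Phi(\omega))=\omega$. Then
$$
\frac{\|\Phi(\omega)\|_p}{\|\omega\|_p}\geq \frac1{\|\Psi\|_{\mathcal S^p\to\mathcal S^p}} \,,
$$
and at high temperature the upper bound for $\Psi$ tends to the reciprocal of the upper bound for $\Phi$. The same argument shows that $\Phi$ is unbounded if $K$ is singular, and it gives an explicit estimate at every temperature.

The upper bound rests on H\"older's inequality (Theorem \ref{schur}) and on one Gaussian integral (Lemma \ref{identity}). The ideas in this half are known. Theorem \ref{schur} is a case of the abstract bound in \cite{FL} (see also \cite{PWPR}). We prove it by the classical Schur test, using the stochastic matrices familiar from majorization theory \cite{AU} and the $2\times2$ block positivity used in \cite{Wa,Au}. Lemma \ref{identity} is the easy half of Holevo's computation of $\Phi(1)$ in \cite{Ho1}. As for the lower bound, reversing a channel on a reference state is the idea behind the Petz recovery map, which is Gaussian for Gaussian data \cite{LDW}, and reversal has been linked to entropy gain in \cite{BDW}. We use a channel whose parameters can be read off directly instead of the Petz map. We have not found reversal used elsewhere to show that the norm bound is sharp.


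\section{An elementary norm bound}

Throughout this section $\mathfrak H$ is an arbitrary separable complex Hilbert space. The norm $\|X\|_p$ in the Schatten space $\mathcal S^p$ is the $\ell^p$ norm of the singular values of $X$, and $p'=p/(p-1)$. A \emph{channel} is a completely positive, trace preserving map $\mathcal N:\mathcal S^1\to\mathcal S^1$. Its dual acts on bounded operators and is defined by $\tr \mathcal N^*(B)X=\tr B\mathcal N(X)$.

\begin{theorem}\label{schur}
Let $\mathcal N$ be a channel such that $\tr\mathcal N^*(|f\rangle\langle f|)\leq c$ for all unit vectors $f$. Then for $1<p<\infty$ and all $X\in\mathcal S^1$,
$$
\|\mathcal N(X)\|_p\leq c^{1/p'}\|X\|_p \,.
$$
\end{theorem}

The assumption is a way of saying $\mathcal N(1)\leq c$ without having to define $\mathcal N(1)$.

\begin{proof}
Take singular value decompositions
$$
X=\sum_j x_j|u_j\rangle\langle v_j| \,,\qquad \mathcal N(X)=\sum_i y_i|f_i\rangle\langle g_i| \,,
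$$
with $x_j,y_i\geq0$ and orthonormal systems $(u_j)$, $(v_j)$, $(f_i)$, $(g_i)$, and put
$$
m_{ij}=\tfrac12\langle f_i|\,\mathcal N(|u_j\rangle\langle u_j|)\,|f_i\rangle+\tfrac12\langle g_i|\,\mathcal N(|v_j\rangle\langle v_j|)\,|g_i\rangle\geq 0 \,.
$$
We have $\sum_i m_{ij}\leq1$ because $\mathcal N$ preserves the trace. Moving $\mathcal N$ to its dual and using the assumption, we also have $\sum_j m_{ij}\leq c$. By complete positivity,
$$
\begin{pmatrix}\mathcal N(|u_j\rangle\langle u_j|)&\mathcal N(|u_j\rangle\langle v_j|)\\ \mathcal N(|v_j\rangle\langle u_j|)&\mathcal N(|v_j\rangle\langle v_j|)\end{pmatrix}\geq0 \,,
$$
and testing this on the vectors $(f_i,e^{\mathrm i\theta}g_i)$ gives $|\langle f_i|\,\mathcal N(|u_j\rangle\langle v_j|)\,|g_i\rangle|\leq m_{ij}$. Hence $y_i=\langle f_i|\mathcal N(X)|g_i\rangle\leq\sum_j m_{ij}x_j$, and H\"older's inequality yields
\[
\sum_i y_i^p\leq\sum_i\Big(\sum_j m_{ij}\Big)^{p-1}\sum_j m_{ij}x_j^p\leq c^{p-1}\sum_j x_j^p \,.\qedhere
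\]
\end{proof}

\begin{remark}
Although we do not need it, the Schur test also gives the bound of \cite{FL} for maps which are only positive. Suppose that $\tr\mathcal N^*(|f\rangle\langle f|)\leq c$ and $\tr\mathcal N(|f\rangle\langle f|)\leq b$ for all unit vectors $f$, and redefine $m_{ij}=|\langle f_i|\,\mathcal N(|u_j\rangle\langle v_j|)\,|g_i\rangle|$. A finite sum of the $m_{ij}$ over $j$ equals $\langle f_i|\mathcal N(W)|g_i\rangle$, where $W$ is a partial isometry of a finite dimensional subspace. On this subspace $W$ is the mean of two unitaries, and if $U$ is one of them, with orthonormal eigenvectors $e_k$, then
$$
|\langle f_i|\mathcal N(U)|g_i\rangle|\leq\tfrac12\sum_k\Big(\langle f_i|\,\mathcal N(|e_k\rangle\langle e_k|)\,|f_i\rangle+\langle g_i|\,\mathcal N(|e_k\rangle\langle e_k|)\,|g_i\rangle\Big)\leq c \,.
$$
So $\sum_j m_{ij}\leq c$. The same argument for $\mathcal N^*$ gives $\sum_i m_{ij}\leq b$, and therefore $\|\mathcal N(X)\|_p\leq c^{1/p'}b^{1/p}\|X\|_p$.
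\end{remark}


\section{Application to gauge-covariant Gaussian channels}

From now on $\mathfrak H$ is the Fock space of $s$ bosonic modes, with occupation number basis $|n\rangle$, $n\in\N_0^s$, and unitary Weyl operators $D(z)=\exp\sum_j(z_ja_j^*-\overline{z_j}a_j)$, $z\in\C^s$. The characteristic function of $X\in\mathcal S^1$ is $\chi_X(z)=\tr XD(z)$. We use two textbook formulas. The first is the Parseval identity \cite[Sec.~5.3]{Ho2},
\begin{equation}\label{parseval}
\tr X^*Y=\pi^{-s}\int_{\C^s}\overline{\chi_X(z)}\,\chi_Y(z)\,dz \,,\qquad X,Y\in\mathcal S^1 \,,
\end{equation}
where $dz$ is Lebesgue measure. In particular, $\chi_X$ determines $X$. The second is the characteristic function of the thermal state with mean occupation $E>0$ in each mode \cite[(12.32)]{Ho3},
\begin{equation}\label{thermal}
\omega_E=\frac1{(E+1)^s}\sum_{n\in\N_0^s}\Big(\frac E{E+1}\Big)^{n_1+\dots+n_s}|n\rangle\langle n| \,,\qquad\chi_{\omega_E}(z)=e^{-(E+1/2)|z|^2} \,.
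\end{equation}

Call a pair $(K,\mu)$ of complex $s\times s$ matrices \emph{admissible} if $\mu$ is Hermitian and
\begin{equation}\label{admissible}
\mu\geq\pm\tfrac12(K^*K-1)
\end{equation}
for both signs. Adding the two inequalities shows that $\mu\geq0$. The \emph{gauge-covariant Gaussian channel} with parameters $(K,\mu)$ is defined by $\Phi^*(D(z))=e^{-z^*\mu z}D(Kz)$, that is, by
\begin{equation}\label{channel}
\chi_{\Phi(X)}(z)=e^{-z^*\mu z}\,\chi_X(Kz) \,.
\end{equation}
As in \cite{FL}, we recall that this defines a channel exactly when $(K,\mu)$ is admissible \cite[Prop.~12.31]{Ho3}.

The first sentence of the conclusion below is the main theorem of \cite{FL}. The second is a quantitative form of their result that thermal states are asymptotically optimal.

\begin{theorem}\label{main}
Let $\Phi$ be the Gaussian channel with admissible parameters $(K,\mu)$ and let $1<p<\infty$. If $K$ is singular, then $\Phi$ has no bounded extension $\mathcal S^p\to\mathcal S^p$, while if $K$ is invertible, it has one and
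$$
\|\Phi\|_{\mathcal S^p\to\mathcal S^p}=(\det K^*K)^{-1/p'} \,.
$$
In both cases, for every $E>0$,
\begin{equation}\label{lower}
\frac{\|\Phi(\omega_E)\|_p}{\|\omega_E\|_p}\geq\big(\det(K^*K+2\mu/E)\big)^{-1/p'} \,.
\end{equation}
\end{theorem}

We record two known consequences before turning to the proof. The first is Holevo's formula \cite{Ho1} for the minimal gain in the entropy $S(\rho)=-\tr\rho\ln\rho$.

\begin{corollary}
If $K$ is invertible, then the infimum of $S(\Phi(\rho))-S(\rho)$ over all states $\rho$ of finite entropy is $\ln\det K^*K$.
\end{corollary}

Indeed, $-p'\ln\|\rho\|_p\to S(\rho)$ as $p\downarrow1$. In this limit the norm bound turns into $S(\Phi(\rho))-S(\rho)\geq\ln\det K^*K$, and \eqref{lower} turns into $S(\Phi(\omega_E))-S(\omega_E)\leq\ln\det(K^*K+2\mu/E)$.

\begin{corollary}
For $1<p<\infty$ the $\mathcal S^p\to\mathcal S^p$ norm of a tensor product of gauge-covariant Gaussian channels is the product of the norms of the factors.
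\end{corollary}

As observed in \cite{FL}, this holds because the matrix $K$ of a tensor product is the direct sum of the matrices of the factors.

The proof of Theorem \ref{main} uses two lemmas. Both start from the formula
\begin{equation}\label{output}
\chi_{\Phi(\omega_E)}(z)=e^{-z^*C_Ez} \,,\qquad C_E=(E+\tfrac12)K^*K+\mu \,,
\end{equation}
which is immediate from \eqref{thermal} and \eqref{channel}.

\begin{lemma}\label{identity}
If $K$ is invertible, then $\tr\Phi^*(|f\rangle\langle f|)\leq(\det K^*K)^{-1}$ for every unit vector $f$.
\end{lemma}

\begin{proof}
Let $B=\Phi^*(|f\rangle\langle f|)\geq0$. By \eqref{parseval}, \eqref{output} and the inequalities $|\langle f|D(z)|f\rangle|\leq1$ and $\mu\geq0$,
$$
\tr B\omega_E=\langle f|\Phi(\omega_E)|f\rangle\leq\pi^{-s}\int_{\C^s}e^{-(E+1/2)|Kz|^2}\,dz=\frac1{(E+1/2)^s\det K^*K} \,.
$$
Multiply by $(E+1)^s$ and let $E\to\infty$. The entries of the diagonal operator $(E+1)^s\omega_E$ increase to $1$, so the left side tends to $\tr B$ by monotone convergence.
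\end{proof}

\begin{lemma}\label{reversal}
Let $E>0$. The matrix $A=K^*K+2\mu/E$ is positive definite, the pair
$$
M=A^{-1/2} \,,\qquad\nu=(1+1/E)\,M\mu M
$$
is admissible, and the channel $\Psi$ with parameters $(M,\nu)$ satisfies $\Psi(\Phi(\omega_E))=\omega_E$.
\end{lemma}

\begin{proof}
Since $K^*K\geq0$, $\mu\geq0$ and $K^*K+2\mu\geq1$, we have $A\geq\min\{1,1/E\}$. Adding $\mu/E\geq\pm\mu/E$ to \eqref{admissible} gives $(1+1/E)\mu\geq\pm\frac12(A-1)$. Multiplying by $M$ on both sides, we get $\nu\geq\pm\frac12(1-M^*M)$, so $(M,\nu)$ is admissible. Finally,
$$
MC_EM+\nu=M\Big((E+\tfrac12)K^*K+(2+1/E)\mu\Big)M=(E+\tfrac12)MAM=E+\tfrac12 \,.
$$
By \eqref{channel} and \eqref{output}, this says that $\Psi(\Phi(\omega_E))$ has the same characteristic function as $\omega_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} If $K$ is invertible, then Theorem \ref{schur} and Lemma \ref{identity} give
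\begin{equation}\label{upper}
\|\Phi(X)\|_p\leq(\det K^*K)^{-1/p'}\|X\|_p
\end{equation}
for all $X\in\mathcal S^1$. Since $\mathcal S^1$ is dense in $\mathcal S^p$, the map $\Phi$ extends to $\mathcal S^p$ with the same bound.

\emph{Lower bound.} Let $K$ be arbitrary. The channel $\Psi$ from Lemma \ref{reversal} has the invertible matrix $M=A^{-1/2}$, so \eqref{upper} applies to it and
$$
\|\omega_E\|_p=\|\Psi(\Phi(\omega_E))\|_p\leq(\det A)^{1/p'}\,\|\Phi(\omega_E)\|_p \,.
$$
This is \eqref{lower}. As $E\to\infty$, the right side of \eqref{lower} tends to $(\det K^*K)^{-1/p'}$ if $K$ is invertible and to $+\infty$ if it is not.
\end{proof}

\begin{remark}
The proof also gives Holevo's extension \cite{Ho4}. Identify $\C^s$ with $\R^{2s}$ and let $J$ be the standard symplectic matrix. A general Gaussian channel satisfies $\chi_{\Phi(X)}(z)=e^{\mathrm i\,l\cdot z-z\cdot\mu z}\chi_X(Kz)$, where $l\in\R^{2s}$, $K$ and $\mu=\mu^T$ are real $2s\times2s$ matrices, and admissibility means $\mu\geq\pm\frac{\mathrm i}2(J-K^TJK)$. Lemma \ref{identity} holds with the same proof and the constant $|\det K|^{-1}$. In place of Lemma \ref{reversal}, fix $\epsilon>0$ and let $\Psi$ have the displacement $-Ml$ and the matrices
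$$
M=(K^TK+\epsilon)^{-1/2} \,,\qquad\nu=M\big(\epsilon(E+\tfrac12)-\mu\big)M \,.
$$
These are admissible for large $E$, and again $\Psi(\Phi(\omega_E))=\omega_E$. Thus $\|\Phi\|_{\mathcal S^p\to\mathcal S^p}\geq(\det M)^{1/p'}$, and letting $\epsilon\to0$ shows that the norm is $|\det K|^{-1/p'}$, understood as $+\infty$ for singular $K$.
\end{remark}

Finally, inequality \eqref{lower} also yields the unboundedness result of \cite{FL} for unequal exponents.

\begin{proposition}
If $1\leq q<p<\infty$, then no gauge-covariant Gaussian channel has a bounded extension $\mathcal S^p\to\mathcal S^q$.
\end{proposition}

Indeed, $\|\Phi(\omega_E)\|_q/\|\omega_E\|_q$ stays away from zero as $E\to\infty$, by \eqref{lower} if $q>1$ and by trace preservation if $q=1$. On the other hand, summing a geometric series gives $\|\omega_E\|_r=((E+1)^r-E^r)^{-s/r}$, so $\|\omega_E\|_q/\|\omega_E\|_p$ grows like $E^{s(1/q-1/p)}$.


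\begin{thebibliography}{99}

\bibitem{AU} P. M. Alberti and A. Uhlmann, \emph{Stochasticity and partial order}. Reidel, Dordrecht, 1982.

\bibitem{Au} K. M. R. Audenaert, \emph{A note on the $p\to q$ norms of 2-positive maps}. Linear Algebra Appl. \textbf{430} (2009), 1436--1440.

\bibitem{Be} S. Beigi, \emph{Sandwiched R\'enyi divergence satisfies data processing inequality}. J. Math. Phys. \textbf{54} (2013), 122202.

\bibitem{BDW} F. Buscemi, S. Das and M. M. Wilde, \emph{Approximate reversibility in the context of entropy gain, information gain, and complete positivity}. Phys. Rev. A \textbf{93} (2016), 062314.

\bibitem{DTGA} G. De Palma, D. Trevisan, V. Giovannetti and L. Ambrosio, \emph{Gaussian optimizers for entropic inequalities in quantum information}. J. Math. Phys. \textbf{59} (2018), 081101.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Norms of quantum Gaussian multi-mode channels}. J. Math. Phys. \textbf{58} (2017), 062204.

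\bibitem{Ho1} A. S. Holevo, \emph{The entropy gain of infinite-dimensional quantum channels}. arXiv:1003.5765 (2010).

\bibitem{Ho2} A. S. Holevo, \emph{Probabilistic and statistical aspects of quantum theory}. Second edition, Edizioni della Normale, Pisa, 2011.

\bibitem{Ho3} A. S. Holevo, \emph{Quantum systems, channels, information. A mathematical introduction}. De Gruyter, Berlin, 2012.

\bibitem{Ho4} A. S. Holevo, \emph{On quantum Gaussian optimizers conjecture in the case $q=p$}. arXiv:1707.02117 (2017).

\bibitem{LDW} L. Lami, S. Das and M. M. Wilde, \emph{Approximate reversal of quantum Gaussian dynamics}. arXiv:1702.04737 (2017).

\bibitem{Li} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}. Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{PWPR} D. P\'erez-Garc\'ia, M. M. Wolf, D. Petz and M. B. Ruskai, \emph{Contractivity of positive and trace preserving maps under $L_p$ norms}. J. Math. Phys. \textbf{47} (2006), 083506.

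\bibitem{QX} H. Qiu and X. Xiong, \emph{Quantum sharp Young inequality}. arXiv:2612.16469 (2026).

\bibitem{Wa} J. Watrous, \emph{Notes on super-operator norms induced by Schatten norms}. Quantum Inf. Comput. \textbf{5} (2005), 58--68.

\end{thebibliography}

\end{document}
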